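\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Existence Threshold Is $\Phi_{n-1}$ for Approximate Pure Equilibria
in $n$-Player Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted congestion games need not have pure Nash equilibria.  For $n$ players
with arbitrary nondecreasing costs, the approximation factor that restores
existence was known only to lie between $\Phi_{n-1}\sim n/\ln n$ and $n$.  We
prove that it equals $\Phi_{n-1}$, the positive root of $x^n=(x+1)^{n-1}$.
More generally, we determine the optimal factor $\rho(w)$ for each individual
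weight vector $w$.  A knapsack recursion assigns a response set to every
player, and we pass to an inclusion-minimal closed system of these responses.
The stationary distribution of its response chain prices a game in which every
profile has a move that improves by exactly $\rho(w)$.  The same recursion
bounds the drift of a potential on each resource, which excludes every closed
system of moves that improve by more.  For integer weights at most $W$, the
optimal factor is $(1+\sqrt{4W-3})/2$, however many players there are.  A second
application lowers the guarantee for fair cost sharing with weight ratio $W$
from $O(\log W)$ to $(1+o(1))\ln W/\ln\ln W$.  The main theorem settles existence
for nondecreasing costs but does not give a polynomial-time algorithm.
\end{abstract}

\section{Introduction}

In a weighted congestion game each player chooses a set of resources, and the
cost of a resource depends on the total weight placed on it.  A profile is an
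$\alpha$-approximate pure equilibrium when no player can lower her cost by a
factor greater than $\alpha$.  Equal weights guarantee an exact equilibrium
\cite{Rosenthal}, but unequal weights do not \cite{LibmanOrda,FKS,GMV}.  The
basic quantitative question is how large $\alpha$ must be for existence to
return.

Most answers restrict the cost functions.  Harks and Klimm showed that, among
sets of continuous costs, only affine and exponential families guarantee exact
equilibria \cite{HarksKlimm}.  For polynomials of degree $d$, the guarantee was
lowered from $d!$ \cite{CFGS} to $d+1$ \cite{HKS} and then to $d$
\cite{CaragiannisFanelli}.  Chen and Roughgarden obtained $O(\log W)$ for fair
cost sharing with weight ratio $W$ \cite{ChenRoughgarden}, and Giannakopoulos and
Po\c{c}as refined that bound in a framework that also covers concave costs
\cite{GP}.  The closest work is that of Christodoulou, Gairing, Giannakopoulos,
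Po\c{c}as, and Waldmann on arbitrary nondecreasing costs \cite{CGGPW}.  They
proved that every $n$-player game has an $n$-approximate equilibrium, and they
constructed games with no $\alpha$-approximate equilibrium for any
$\alpha<\Phi_{n-1}$.  This left a gap for every $n\ge2$, asymptotically a factor
of $\ln n$.  The present theorem closes the gap by lowering the upper bound to
$\Phi_{n-1}$.  It also gives the exact threshold for every weight vector.

The main obstruction is that the bound $n$ is correct for a single move.  A
player who enters a resource can impose her new cost on all $n-1$ others.  In a
cycle, however, such a cost matters only if its victims later shed it by moves
of their own.  Suppose that player $i$ pushes a resource over a load threshold
and that nobody else enters.  The players who can leave while it remains
expensive weigh less than $i$ in total, and only one further player can leave at
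the high price.  Gains can therefore spread widely toward lighter players, but
each activation passes a gain to at most one heavier player.  This restriction
becomes visible only when the responses have to close up.  We capture it with
a knapsack-valued potential.  The prices in our lower bound rely on a step
that Fang used for nine-seat approval elections
\cite{Fang}: take an inclusion-minimal closed response system, put a Markov
chain on it, and pass to the stationary distribution.

The proof has three parts.  First, a knapsack recursion produces a number
$\rho(w)$, a multiplier for each player, and a response chain on the players.
Second, the stationary distribution of this chain prices a game that attains
$\rho(w)$, and it yields a comparison principle for evaluating $\rho(w)$.  The
game generalizes the construction of \cite{CGGPW} from geometrically decreasing
weights to all weights.  Third, an exchange argument bounds the drift of a
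knapsack-valued potential, which rules out closed systems of larger
improvements.  This last part follows the approximate potential method of
\cite{ChenRoughgarden,HKS,CaragiannisFanelli,GP}, with player multipliers as in
the weighted potentials of \cite{MondererShapley}.  The multipliers and the
potential themselves are new.

\section{Model and theorem}

Let $N=\{1,\dots,n\}$ be the players, with weights $w_1\ge\dots\ge w_n>0$.  For a
vector $v\in\mathbb R^N$ and a set $S\subseteq N$, write
$v(S)=\sum_{i\in S}v_i$.  A \emph{game} has a finite resource set $E$, a cost
function $c_e:(0,\infty)\to[0,\infty)$ for each $e\in E$, and a nonempty family
of strategies $s_i\subseteq E$ for each player.  In a profile $s$, let $N_e(s)$
be the set of players using $e$.  Player $i$ pays
\[
        C_i(s)=\sum_{e\in s_i}c_e\bigl(w(N_e(s))\bigr).
\]
Costs are nondecreasing, except in Lemma~\ref{lem:portable} and
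Proposition~\ref{prop:sharing}.

A \emph{move} of player $i$ from $s$ to $s'$ changes only her strategy.  For
$\alpha\ge1$, it is \emph{$\alpha$-improving} if $C_i(s)>\alpha C_i(s')$.  A
profile with no $\alpha$-improving move is an \emph{$\alpha$-equilibrium}.  A
move that improves by exactly the factor $\alpha$ is thus tolerated.

Call $R\subseteq N$ \emph{light for $i$} if $w(R)<w_i$.  The empty set is light
for everyone.  For $\alpha\ge1$ define
\[
 \lambda_i^\alpha
   =1+\frac1\alpha\max\{\lambda^\alpha(R):R\text{ is light for }i\}
   \qquad(i\in N).                                          \tag{1}
\]
A set that is light for $i$ contains only players strictly lighter than $i$.
Hence (1) determines $\lambda_n^\alpha,\dots,\lambda_1^\alpha$ in that order.

\begin{proposition}[knapsack form of the threshold]\label{prop:rho}
There is exactly one number $\rho=\rho(w)\ge1$ with $\lambda_1^\rho=\rho$.
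\end{proposition}

\begin{proof}
By downward induction on $i$, each $\lambda_i^\alpha$ is at least one and is
continuous and nonincreasing in $\alpha$.  The function
$\alpha-\lambda_1^\alpha$ is therefore continuous, strictly increasing,
nonpositive at $\alpha=1$, and unbounded above.
\end{proof}

Our main result identifies this number as the existence threshold.

\begin{theorem}[exact threshold for every weight vector]\label{thm:main}
Let $w$ be any vector of positive weights.
\begin{enumerate}
\item In every game with weights $w$, every sequence of $\rho(w)$-improving moves
      is finite.  In particular, the game has a $\rho(w)$-equilibrium.
\item Some game with weights $w$, at most two strategies per player, and at most
      $2n$ resources has no $\alpha$-equilibrium for any $\alpha<\rho(w)$.
\end{enumerate}
\end{theorem}

For $m\ge1$, let $\Phi_m$ be the unique positive solution of $x=(1+1/x)^m$.
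Taking logarithms gives $\Phi_m\ln\Phi_m\sim m$, so $\Phi_m\sim m/\ln m$.

\begin{theorem}[exact threshold for $n$ players]\label{thm:n}
Let $n\ge2$.  Every $n$-player weighted congestion game with nondecreasing costs
has a $\Phi_{n-1}$-equilibrium, and no smaller factor has this property.
\end{theorem}

\section{The knapsack anchor}

Fix $w$, and put $\rho=\rho(w)$ and $\lambda=\lambda^\rho$.  For each $i$, fix a
set $R_i$ attaining the maximum in (1) at $\alpha=\rho$.  Every set light for $i$
is light for player $1$.  Consequently
\[
                 1\le\lambda_i\le\lambda_1=\rho.            \tag{2}
\]
Multiplying (1) by $\rho$ gives
\[
 \rho+\lambda(R)\le\rho\lambda_i\quad\text{for every $R$ light for $i$},
 \qquad\text{with equality at }R=R_i.                       \tag{3}
\]
The equalities in (3) will give the lower bound.  The upper bound uses the
inequalities, together with the following consequence.

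\begin{lemma}[minimal replacement]\label{lem:replace}
If $Q\subseteq N$ is inclusion-minimal subject to $w(Q)\ge w_i$, then
$\lambda(Q)\le\rho\lambda_i$.
\end{lemma}

\begin{proof}
The set $Q$ is nonempty; pick $h\in Q$.  By minimality, $Q\setminus\{h\}$ is light
for $i$.  Then (2) and (3) give
$\lambda(Q)\le\rho+\lambda(Q\setminus\{h\})\le\rho\lambda_i$.
\end{proof}

\section{Players as a closed response system}

Define the \emph{response set} of player $i$ by
\[
                         B_i=\{1\}\cup R_i.
\]
These are the players who will move in response to her.  Player $1$ lies in no
light set, so (2) and (3) give $\lambda(B_i)=\rho\lambda_i$.  A nonempty set
$X\subseteq N$ is a \emph{closed player system} if $B_i\subseteq X$ for all
$i\in X$.  The set $N$ is closed.  Fix an inclusion-minimal closed system $X$,
and note that $1\in X$.

\begin{lemma}[stationary prices]\label{lem:prices}
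There are numbers $a_i>0$, $i\in X$, such that
\[
          \sum_{i\in X:\,j\in B_i}a_i=\rho a_j\qquad(j\in X). \tag{4}
\]
\end{lemma}

\begin{proof}
For $i,j\in X$ put
\[
 P(i,j)=\begin{cases}\lambda_j/(\rho\lambda_i),&j\in B_i,\\
                     0,&j\notin B_i.\end{cases}             \tag{5}
\]
Since $X$ is closed and $\lambda(B_i)=\rho\lambda_i$, the matrix $P$ is
stochastic.  The states reachable from $1$ form a closed system, which equals $X$
by minimality.  Every state has a transition to $1$.  Thus $P$ is irreducible and
has a strictly positive stationary distribution $\pi$.  Stationarity at $j$ reads
\[
 \pi_j=\sum_{i\in X:\,j\in B_i}\frac{\pi_i\lambda_j}{\rho\lambda_i},
\]
which is (4) with $a_i=\pi_i/\lambda_i$.
\end{proof}

Stationarity also lets us bound $\rho$ without solving the recursion.  The next
statement is a form of the Collatz--Wielandt principle.

\begin{corollary}[comparison]\label{cor:compare}
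Suppose that $\mu\in(0,\infty)^N$ satisfies $\mu_1+\mu(R)\le\alpha\mu_i$ for every
$i$ and every $R$ light for $i$.  Then $\rho\le\alpha$.
\end{corollary}

\begin{proof}
Multiply (4) by $\mu_j$ and sum over $j\in X$.  This gives
\[
 \rho\sum_{j\in X}a_j\mu_j=\sum_{i\in X}a_i\,\mu(B_i)
   \le\alpha\sum_{i\in X}a_i\mu_i,
\]
and the common sum is positive.
\end{proof}

\section{No smaller factor can be guaranteed}

This section turns the stationary prices into a game.  For $i\in X$ and
$b\in\{0,1\}$, create a resource $e_i^b$.  Its cost is $a_i$ at loads at least
$t_i$ and zero at smaller loads, where
\[
            t_1=w_1,\qquad t_i=w_1+w_i\quad(i\ne1).
\]
Call the resource \emph{active} when its load is at least $t_i$.  Each player in
$X$ chooses a \emph{side} $b\in\{0,1\}$, which is the strategy
\[
 s_1^b=\{e_i^b:i\in X\},\qquad
 s_j^b=\{e_j^b\}\cup\{e_i^{1-b}:i\in X,\ j\in R_i\}\quad(j\ne1).   \tag{6}
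\]
The players outside $X$, if any, have one strategy each, consisting of a common
extra resource of cost zero.  There are at most $2n$ resources.

\begin{lemma}[activation]\label{lem:active}
The resource $e_i^b$ is active if and only if players $1$ and $i$ are both on
side $b$.
\end{lemma}

\begin{proof}
Its only possible users are $1$, $i$, and the members of $R_i$.  Players $1$ and
$i$ use it exactly when they are on side $b$, and then their weight reaches
$t_i$.  Conversely, if $i=1$ and player $1$ is absent, the load is at most
$w(R_1)<t_1$.  Now let $i\ne1$.  Without player $i$ the load is at most
$w_1+w(R_i)<t_i$.  Without player $1$ it is at most $w_i+w(R_i)<2w_i\le t_i$.
\end{proof}

\begin{lemma}[every profile has a response]\label{lem:lower}
In every profile of this game, some player $j\in X$ pays $\rho a_j$ and would pay
$a_j$ after changing sides.
\end{lemma}

\begin{proof}
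Let player $1$ be on side $b$.  Suppose first that some member of $X$ is on side
$1-b$, and let $j$ be a heaviest one.  Then $j\ne1$.  Every $i\in X$ with
$j\in R_i$ is strictly heavier than $j$ and is therefore on side $b$.  By
Lemma~\ref{lem:active}, each corresponding resource $e_i^b$ is active, while
$e_j^{1-b}$ is not.  Hence (4) shows that $j$ pays
\[
                 \sum_{i\in X:\,j\in R_i}a_i=\rho a_j.
\]
After she moves to side $b$, her only active resource is $e_j^b$, because no
resource with superscript $1-b$ is active.  She then pays $a_j$.

Otherwise all of $X$ is on side $b$.  Player $1$ pays $\sum_{i\in X}a_i$, which is
$\rho a_1$ by (4), since $1$ belongs to every response set.  After she moves, her
only active resource is $e_1^{1-b}$, and she pays $a_1$.
\end{proof}

\section{One-resource drift}

We first treat a resource that costs one at loads at least $t>0$ and zero below.
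Call $R\subseteq S$ \emph{removable from $S$} if $w(S\setminus R)\ge t$, and define
\[
 \varphi_t(S)=
 \begin{cases}
 \rho+\max\{\lambda(R):R\text{ is removable from }S\},&w(S)\ge t,\\
 0,&w(S)<t.
 \end{cases}                                                \tag{7}
\]
The maximum accounts for the players who can leave while the resource stays
expensive.  The term $\rho$ is reserved for the player who finally makes it free.

\begin{lemma}[threshold drift]\label{lem:step}
If $i\in S$ and $w(S)\ge t$, then
\[
 \lambda_i\le\varphi_t(S)-\varphi_t(S\setminus\{i\})\le\rho\lambda_i. \tag{8}
\]
\end{lemma}

\begin{proof}
Put $S'=S\setminus\{i\}$, and let $R$ attain the maximum in (7) for $S$.

Suppose first that $w(S')<t$.  The difference in (8) is then $\rho+\lambda(R)$.  It
is at least $\lambda_i$ by (2).  Moreover, $w(R)\le w(S)-t<w_i$, so $R$ is light
for $i$, and (3) gives the upper bound.

Suppose now that $w(S')\ge t$.  If $R'$ is removable from $S'$, then $R'\cup\{i\}$
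is removable from $S$.  This proves the lower bound.  For the upper bound, it
suffices to find $Q\subseteq R$ such that $\lambda(Q)\le\rho\lambda_i$ and
$R\setminus Q$ is removable from $S'$.  There are three cases.
\begin{enumerate}
\item If $i\in R$, take $Q=\{i\}$.  Removing $R\setminus Q$ from $S'$ leaves
      $S\setminus R$, and $\lambda_i\le\rho\lambda_i$.
\item If $i\notin R$ and $w(R)<w_i$, take $Q=R$.  The empty set is removable from
      $S'$, and (3) bounds $\lambda(Q)$.
\item If $i\notin R$ and $w(R)\ge w_i$, take an inclusion-minimal $Q\subseteq R$
      with $w(Q)\ge w_i$.  Removing $R\setminus Q$ from $S'$ leaves weight
      \[
                   w(S\setminus R)-w_i+w(Q)\ge t,
      \]
      and Lemma~\ref{lem:replace} bounds $\lambda(Q)$.\qedhere
\end{enumerate}
\end{proof}

The multipliers do not depend on $t$, so these bounds can be added.

\begin{corollary}[drift for nondecreasing costs]\label{cor:drift}
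For every nondecreasing $c:(0,\infty)\to[0,\infty)$ there is a function
$\varphi:2^N\to\mathbb R$ such that
\[
 \lambda_i\,c(w(S))\le\varphi(S)-\varphi(S\setminus\{i\})
     \le\rho\lambda_i\,c(w(S))\qquad(i\in S\subseteq N).    \tag{9}
\]
\end{corollary}

\begin{proof}
Let $x_1<\dots<x_m$ be the distinct weights of nonempty subsets of $N$.  Put
$d_1=c(x_1)$ and $d_r=c(x_r)-c(x_{r-1})$ for $r\ge2$.  All $d_r$ are nonnegative,
and $c(w(S))=\sum_{r:\,x_r\le w(S)}d_r$ for nonempty $S$.  Take
$\varphi=\sum_rd_r\varphi_{x_r}$.  Terms with $x_r>w(S)$ vanish at both $S$ and
$S\setminus\{i\}$, and Lemma~\ref{lem:step} applies to all the others.
\end{proof}

\section{Closed forms for the threshold}

We now evaluate the worst case of $\rho(w)$ over several families of weights.

\begin{lemma}[prescribed multiplicities]\label{lem:classes}
Suppose that $w$ has $k$ distinct values, occurring $n_1,\dots,n_k$ times from
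heaviest to lightest.  Let $A\ge1$ be the unique positive solution of
\[
                 A=\prod_{r=2}^k\Bigl(1+\frac{n_r}A\Bigr).  \tag{10}
\]
Then $\rho(w)\le A$.  Equality holds whenever each weight exceeds the total
weight of all strictly lighter players, for example when class $r$ has weight
$n^{-r}$.
\end{lemma}

\begin{proof}
For a player $i$ in class $r$, put $\mu_i=\prod_{q>r}(1+n_q/A)$, and let $L_i$ be
the set of strictly lighter players.  The identity
\[
                         \mu_i=1+\frac{\mu(L_i)}A           \tag{11}
\]
holds in class $k$.  Passing from class $r$ to class $r-1$ adds $n_r/A$ times the
value of $\mu$ on class $r$ to both sides, so (11) holds in every class.  Also
$\mu_1=A$ by (10).  A set $R$ light for $i$ is contained in $L_i$, whence
$\mu_1+\mu(R)\le A+\mu(L_i)=A\mu_i$.  Corollary~\ref{cor:compare} gives
$\rho(w)\le A$.

If every $L_i$ is itself light for $i$, then (11) is the recursion (1) at
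$\alpha=A$.  Thus $\lambda_1^A=A$, and $\rho(w)=A$ by Proposition~\ref{prop:rho}.
In the example, a player of class $r$ has $w(L_i)\le(n-1)n^{-r-1}<w_i$.
\end{proof}

\begin{corollary}[worst weights]\label{cor:forms}
The following statements hold.
\begin{enumerate}
\item For $n\ge2$ players, the maximum of $\rho(w)$ is $\Phi_{n-1}$.
\item For fixed $k\ge2$ and $n\to\infty$, the maximum over $n$-player vectors with
      $k$ distinct weights is $(1+o(1))\bigl(n/(k-1)\bigr)^{1-1/k}$.
\item Over all $n$ and all weights in $\{1,2,\dots,W\}$, the maximum is
      $(1+\sqrt{4W-3})/2$.
\item Over all $n$ and all real weights in $[1,W]$, the supremum lies between
      $\sqrt W$ and $\sqrt W+1$.
\item If all weights are equal, then $\rho(w)=1$.  Otherwise
      $\rho(w)\ge(1+\sqrt5)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first statement, (10) and Bernoulli's inequality give
$A\le(1+1/A)^{n-1}$.  The function $x-(1+1/x)^{n-1}$ is increasing on
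$(0,\infty)$, so $A\le\Phi_{n-1}$.  With $n$ singleton classes, (10) is the
equation defining $\Phi_{n-1}$, and Lemma~\ref{lem:classes} supplies weights that
attain it.

For the second, rewrite (10) as $A^k=\prod_{r=2}^k(A+n_r)$.  The AM--GM inequality
bounds the product by $(A+n/(k-1))^{k-1}$, and $A\le\Phi_{n-1}=o(n)$.  This proves
the upper estimate.  For the lower estimate, take $n_1=1$, make the other classes
as equal as possible, and use $A^k\ge\prod_{r=2}^kn_r$.

For the third, put $\alpha=(1+\sqrt{4W-3})/2$, so that $\alpha=1+(W-1)/\alpha$.
Set $\mu_i=1+(w_i-1)/\alpha$.  Then $\mu_i\le w_i$ and $\mu_1\le\alpha$.  By
integrality, a set $R$ light for $i$ has $\mu(R)\le w(R)\le w_i-1$.  Hence
\[
              \mu_1+\mu(R)\le\alpha+w_i-1=\alpha\mu_i,
\]
and Corollary~\ref{cor:compare} applies.  One player of weight $W$ and $W-1$
players of weight one attain $\alpha$, by Lemma~\ref{lem:classes}.

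For the fourth, set $\mu_i=\sqrt{w_i}\le w_i$.  For $R$ light for $i$,
\[
 \mu_1+\mu(R)\le\sqrt W+w_i\le(\sqrt W+1)\sqrt{w_i},
\]
because $(\sqrt{w_i}-1)(\sqrt W-\sqrt{w_i})\ge0$.  Thus $\rho(w)\le\sqrt W+1$.  One
player of weight $W$ and $\lceil W\rceil-1$ players of weight one give
$\rho(w)=(1+\sqrt{4\lceil W\rceil-3})/2\ge\sqrt W$.

Finally, with equal weights only the empty set is light, so
$\lambda_1^\alpha=1$ for every $\alpha$.  Otherwise $\{n\}$ is light for player
$1$, and (3) gives $\rho+1\le\rho^2$.
\end{proof}

\section{Stationary-flow contradiction}

A nonempty set $Y$ of profiles is a \emph{closed $\alpha$-response system} if every
$s\in Y$ has an $\alpha$-improving move to a profile in $Y$.  The profiles visited
by an infinite sequence of $\alpha$-improving moves form such a system.  The
minimal systems that no improving move can leave underlie the sink equilibria of
\cite{GMV}.

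The final step does not need monotone costs, so we state it separately.  It is the
approximate potential argument of \cite[Lemma~1]{GP} in stationary form, with
arbitrary multipliers in place of the weights.

\begin{lemma}[portable stationary criterion]\label{lem:portable}
Consider a game with nonnegative costs.  Suppose that $\alpha\ge1$, multipliers
$\nu_i>0$, and functions $\varphi_e:2^N\to\mathbb R$ satisfy
\[
 \nu_i\,c_e(w(S))\le\varphi_e(S)-\varphi_e(S\setminus\{i\})
    \le\alpha\nu_i\,c_e(w(S))                               \tag{12}
\]
for all $e\in E$ and $i\in S\subseteq N$.  Then the game has no closed
$\alpha$-response system.
\end{lemma}

\begin{proof}
Put $\Psi(s)=\sum_e\varphi_e(N_e(s))$, and consider a move of player $i$ from $s$ to
$s'$.  Apply the upper bound in (12) to the resources she enters and the lower
bound to those she leaves.  This gives
\[
 \Psi(s')-\Psi(s)\le
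   \alpha\nu_i\sum_{e\in s_i'\setminus s_i}c_e\bigl(w(N_e(s'))\bigr)
   -\nu_i\sum_{e\in s_i\setminus s_i'}c_e\bigl(w(N_e(s))\bigr).
\]
A resource in $s_i\cap s_i'$ has the same cost in both profiles.  Including it in
both sums cannot decrease the right side, because $\alpha\ge1$.  Therefore
\[
      \Psi(s')-\Psi(s)\le\nu_i\bigl(\alpha C_i(s')-C_i(s)\bigr).  \tag{13}
\]

Let $M$ be any stochastic matrix on a set of profiles whose transitions are moves.
Write $i(s,s')$ for the mover, and let $\sigma$ be stationary for $M$.  The mean
change of $\Psi$ under $\sigma$ is zero, so (13) yields
\[
 \sum_{s,s'}\sigma(s)M(s,s')\,\nu_{i(s,s')}
   \bigl(\alpha C_{i(s,s')}(s')-C_{i(s,s')}(s)\bigr)\ge0.    \tag{14}
\]
If $Y$ were a closed $\alpha$-response system, we could let $M$ choose uniformly
among the $\alpha$-improving moves that stay in $Y$.  Every term of (14) with
$\sigma(s)M(s,s')>0$ would then be negative, a contradiction.
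\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:drift} supplies (12) with $\nu=\lambda$ and $\alpha=\rho$.  By
Lemma~\ref{lem:portable}, no closed $\rho$-response system exists.  Hence every
sequence of $\rho$-improving moves is finite, and a maximal one ends at a
$\rho$-equilibrium.  For the second assertion, take the game (6).  Since all
prices are positive, the move in Lemma~\ref{lem:lower} is $\alpha$-improving for
every $\alpha<\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
An $\alpha$-equilibrium is also an equilibrium for every larger factor.  The claim
therefore follows from Theorem~\ref{thm:main} and the first statement of
Corollary~\ref{cor:forms}.
\end{proof}

The same criterion improves the known guarantee for a class of decreasing costs.
In a \emph{fair cost-sharing game}, resource $e$ has a price $p_e\ge0$, and a user
$i$ pays $p_ew_i/w(N_e(s))$.  Dividing her cost by $w_i$ changes no improvement
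ratio, so this is the game with $c_e(x)=p_e/x$.  Weighted network design
\cite{ChenRoughgarden} is the case in which strategies are paths.

\begin{proposition}[fair cost sharing]\label{prop:sharing}
For every $\gamma\in(0,1]$, every fair cost-sharing game with weights in $[1,W]$
has a $(W^\gamma+1/\gamma)$-equilibrium.  In particular, the factor
$(1+o(1))\ln W/\ln\ln W$ suffices as $W\to\infty$.
\end{proposition}

\begin{proof}
The function $h(u)=\min\{u,W\}^\gamma/u$ is nonincreasing on $(0,\infty)$ and
integrable at zero.  Put
\[
 \varphi_e(S)=p_e\int_0^{w(S)}h(u)\,du,\qquad \nu_i=w_i^{1+\gamma}.
\]
Fix $i\in S$, and write $y=w(S)$ and $\Delta=\int_{y-w_i}^yh(u)\,du$.  Monotonicity
gives $y\Delta\ge w_i\,y\,h(y)\ge\nu_i$.  In the other direction, split
$y=u+(y-u)$.  In the second integral below, substitute $u=y-w_i+v$ and use
$h(u)\le h(v)=v^{\gamma-1}$:
\begin{align*}
 y\Delta&=\int_{y-w_i}^yu\,h(u)\,du+\int_{y-w_i}^y(y-u)h(u)\,du\\
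  &\le w_iW^\gamma+\int_0^{w_i}(w_i-v)v^{\gamma-1}\,dv
   =w_iW^\gamma+\frac{\nu_i}{\gamma(1+\gamma)}
   \le\Bigl(W^\gamma+\frac1\gamma\Bigr)\nu_i.
\end{align*}
Multiplying both bounds by $p_e/y$ proves (12) with $\alpha=W^\gamma+1/\gamma$, so
Lemma~\ref{lem:portable} applies.  For large $W$, put $L=\ln\ln W$ and
$\gamma=(L-2\ln L)/\ln W$.  Then $W^\gamma=(\ln W)/L^2$ and
$1/\gamma=(1+o(1))(\ln W)/L$.
\end{proof}

\section{Proof boundary and validation}

No step above relies on computation or on a cited theorem about congestion games.
The only outside fact beyond elementary analysis is that a finite Markov chain has
a stationary distribution, which is positive when the chain is irreducible.  For a
given weight vector, the value $\rho(w)$ has a two-sided certificate.  Multipliers
satisfying (2) and (3) certify existence at $\rho$.  Light sets $R_i$ and prices
satisfying (4) certify nonexistence below $\rho$.

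For small $n$, the previous guarantee and the exact threshold compare as follows,
with the latter rounded to two decimals.
\[
\begin{array}{c|ccccc}
 \text{previous guarantee }n&2&3&4&5&10\\ \hline
 \text{exact threshold }\Phi_{n-1}&1.62&2.15&2.63&3.08&5.06
\end{array}
\]

\subsection{Two worked certificate records}

First take $w=(3,2,1,1)$.  The recursion gives
$\lambda^\alpha=(1+2/\alpha,\,1+1/\alpha,\,1,\,1)$, so
\[
            \rho=2,\qquad\lambda=\Bigl(2,\frac32,1,1\Bigr).
\]
Here $R_1=\{3,4\}$ and $R_3=R_4=\varnothing$.  The minimal closed system is
$X=\{1,3,4\}$, which omits the player of weight two.  The chain (5) has stationary
distribution $(2/3,1/6,1/6)$, and the rescaled prices are $(a_1,a_3,a_4)=(2,1,1)$.
In the game (6), a light player opposite player $1$ lowers her cost from $2$ to $1$
by joining her.  Once both have joined, player $1$ lowers her cost from $4$ to $2$
by changing sides.  On the existence side, take $t=4$.  Then $\varphi_4(N)=9/2$,
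and deleting player $1$, $2$, or $3$ leaves the value $2$, $3$, or $7/2$,
respectively.  The three differences $5/2$, $3/2$, and $1$ lie in the intervals
$[2,4]$, $[3/2,3]$, and $[1,2]$ required by (8).

Next take $w=(4,2,1)$, for which $R_1=\{2,3\}$, $R_2=\{3\}$, and $R_3=\varnothing$.
Now $\rho=(1+1/\rho)^2$, so $\rho=\Phi_2$, and
\[
 \lambda=\Bigl(\rho,\,1+\frac1\rho,\,1\Bigr),\qquad
 (a_1,a_2,a_3)=\Bigl(1,\,\frac1\rho,\,\frac1\rho+\frac1{\rho^2}\Bigr).
\]
The equations (4) read $a_1+a_2+a_3=\rho a_1$, $a_1=\rho a_2$, and
$a_1+a_2=\rho a_3$.  Up to scaling, the resulting game is the three-player
instance of \cite{CGGPW}.

\section{Discussion and conclusion}

Theorem~\ref{thm:n} closes the gap left in \cite{CGGPW}: their nonexistence bound
is optimal for every $n$.  Theorem~\ref{thm:main} gives the threshold for each
weight vector and recovers Rosenthal's existence theorem for nondecreasing costs
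when the weights are equal.  It also shows that, over all games with given weights,
existence and convergence have the same threshold.  At the factor $\rho(w)$ every
improvement sequence terminates, and below it there may be no equilibrium at all.
Two strategies per player and single-step costs already realize the worst case.

The portable part of the argument is the pairing of multipliers with stationary
prices.  Multipliers that grow slowly with the weight remove a factor of $\ln n$
for nondecreasing costs and a factor of $\ln\ln W$ for fair cost sharing.  The
exchange argument in Lemma~\ref{lem:step} is specific to costs that depend
monotonically on an additive load.

The upper bounds hold for all strategy families, including paths in a network.  We
do not show that the game (6) can be embedded in a network, and we claim no lower
bound matching Proposition~\ref{prop:sharing}.  We also give no polynomial bound on
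the number of improving moves.  The exact conclusion is that games with weights $w$
and nondecreasing costs are guaranteed an $\alpha$-approximate pure equilibrium if
and only if $\alpha\ge\rho(w)$, and that $n$-player games are guaranteed one if and
only if $\alpha\ge\Phi_{n-1}$.

\section*{AI use disclosure}

The proofs and the text were produced by an AI system, Claude.  They have not been
refereed or formally verified.  Every argument is given in full above and can be
checked by hand.

\small
\raggedright

\end{document}
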